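\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\RE{\mathrm{Re}\,}
\newcommand\IM{\mathrm{Im}\,}
\newcommand\Ran{\mathrm{Ran}\,}
\newcommand\Ker{\mathrm{Ker}\,}
\newcommand\Ad{\mathrm{Ad}\,}
\newcommand\Tr{\mathrm{Tr}}
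\newcommand\HDR{\mathcal{HD}_{2,\R}}
\newcommand\HS{\mathrm{HS}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}
\newcommand\Lt[1]{\mathcal{L}[#1]}

\begin{document}
\title{Classification of generalized CCR flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every isomorphism between the product systems of two
generalized CCR flows is a Bogoliubov transformation composed with a
Weyl automorphism. This gives a necessary and sufficient condition for
cocycle conjugacy of arbitrary generalized CCR flows, of finite or
infinite index, and it determines their gauge groups. In index one, the
cocycle conjugacy classes are in bijection with the quotient space
$L^2((0,1),xdx)/L^2(0,1)$ modulo sign. In particular, two off white
noises with spectral densities $e^{\rho_1}$ and $e^{\rho_2}$ have
isomorphic product systems if and only if $\rho_1-\rho_2$ or
$\rho_1+\rho_2$ is a constant plus a square integrable function. We
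deduce the solution of a problem of Izumi and Srinivasan, and the
existence of type III product systems with no non-trivial tensor
factorization, which answers a question of Skeide.
\end{abstract}

\maketitle

\section{Introduction}

The central problem about $E_0$-semigroups, the continuous semigroups of
unital $*$-endomorphisms of $\B(H)$, is to classify them up to cocycle
conjugacy. Arveson solved it for type I, where the CCR flows form a
complete list (see \cite{Arv}). Type III, where there are no units, is
much less understood. After the first example of Powers \cite{Po},
Tsirelson \cite{T1} obtained uncountably many from off white noises.
Other families come from the CAR algebra \cite{IS2} and, recently, from
random sets \cite{Fl}. We refer to \cite{I3} for a survey.

Tsirelson's construction was axiomatized by Bhat and Srinivasan
\cite{BS} in terms of sum systems, and was related to perturbations of
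the shift semigroup by Izumi \cite{I1}. Izumi and Srinivasan \cite{IS}
joined the two approaches in the notion of a generalized CCR flow. For
divisible sum systems of finite index, they gave a necessary and
sufficient condition for the flow to be of type I
\cite[Theorem 4.9]{IS}. Izumi \cite{I2} then proved that all sum systems
are divisible, and removed the restriction on the index. These theorems
decide when a generalized CCR flow is cocycle conjugate to a CCR flow.
For two flows of type III, the available tools have been Tsirelson's
invariants \cite{T1} and the types of local von Neumann algebras
\cite[Section 8]{IS}. Each of them separates an uncountable family, but
they do not give a classification.

In this paper we decide when any two generalized CCR flows are cocycle
conjugate. We prove that an isomorphism of their product systems must
send Weyl operators to scalar multiples of Weyl operators. Hence two
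flows are cocycle conjugate if and only if there is a symplectic
isomorphism between their spaces of additive cocycles which induces an
equivalence operator on the test functions (Theorem \ref{main}). No
hypothesis on the flows is needed. It follows that the index of the sum
system is a cocycle conjugacy invariant, and we also obtain the gauge
group. Moreover, a flow of index one admits no non-trivial tensor
factorization. Skeide \cite{Sk} asked whether there are type III product
systems that do not factor, and proposed these flows as candidates.

In index one we make the classification explicit. Every such flow is
cocycle conjugate to one of the flows $\alpha^M$ of \cite{I1,IS}, where
$M$ is a holomorphic function on the right half-plane. Write $M'/M$ as
the Laplace transform of $x\ell_M(x)$. Then $\alpha^{M_1}$ and
$\alpha^{M_2}$ are cocycle conjugate if and only if
$$\ell_{M_1}-\ell_{M_2}\in L^2(0,1)\quad\mbox{or}\quad
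\ell_{M_1}+\ell_{M_2}\in L^2(0,1),$$
and every real function in $L^2((0,1),xdx)$ occurs as the restriction of
some $\ell_M$ (Theorem \ref{indexone}). The second alternative comes
from exchanging position and momentum. Because of it, non-isomorphic sum
systems can have isomorphic product systems. The result classifies all
the off white noise examples of \cite{T1} and all the examples
$\alpha^\varphi$ of \cite{IS}, and it solves \cite[Problem 6.5]{IS}. The
gauge group of a type III flow of index one turns out to be an extension
of $\Z/2\Z$ by the three-dimensional Heisenberg group. We know of no
earlier computation of a gauge group in type III. In higher index we
give the criterion of Theorem \ref{main}, but no parametrization of the
classes by functions.

As in \cite{IS,I2}, we follow the Weyl automorphisms through a given
isomorphism. Those papers could then appeal to Arveson's description of
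the gauge group of a CCR flow, which rests on units. We replace it with
a direct argument. The image of a field operator is a sum of many small
commuting local operators. An estimate for correlations of local
projections (Section \ref{estimates}) shows that this sum is defined on
all coherent vectors, and Taylor's formula then shows that it is linear
in the fields (Section \ref{criterion}). The aim of recovering fields
from local algebras is familiar from algebraic quantum field theory
\cite{FH}, and asymptotic orthogonality of small intervals already plays
a role in \cite{T1}.

Before starting, we recall the terminology of \cite{Arv}. The product
system $\cE$ of an $E_0$-semigroup $\alpha$ on $\B(H)$ consists of the
Hilbert spaces
$$\cE_t=\{v\in\B(H);\; \alpha_t(X)v=vX,\ \forall X\in\B(H)\},\quad t>0,$$
where $\cE_s\otimes\cE_t$ is identified with $\cE_{s+t}$ by
multiplication. An isomorphism of product systems is a measurable family
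of unitaries respecting multiplication. Two $E_0$-semigroups are cocycle
conjugate if and only if their product systems are isomorphic. A gauge
cocycle is a continuous family of unitaries $U_t\in\alpha_t(\B(H))'$
with $U_{s+t}=U_s\alpha_s(U_t)$. The gauge cocycles form the gauge group
$G(\alpha)$, which is identified with the automorphism group of $\cE$.
Numbered statements in \cite{IS} and \cite{I2} are quoted from the arXiv
versions.

\section{Preliminaries and notation}\label{pre}

All Hilbert spaces are separable, and inner products are linear in the
first variable. For a complex Hilbert space $K$ we set
$$(x,y)=\RE\inpr{x}{y},\qquad \sigma(x,y)=\IM\inpr{x}{y}.$$
Adjoints and Hilbert-Schmidt norms $\|\cdot\|_\HS$ of real linear
operators refer to $(\cdot,\cdot)$. For real Hilbert spaces $G_1,G_2$,
let $\cS(G_1,G_2)$ be the set of equivalence operators, that is, bounded
invertible operators $A:G_1\to G_2$ with $A^*A-1$ Hilbert-Schmidt.
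Products, inverses, adjoints and finite direct sums of equivalence
operators are equivalence operators. So is the restriction to a closed
subspace, regarded as a map onto its image.

Let $\Gamma(K)$ be the symmetric Fock space, with exponential vectors
$e(x)$, vacuum vector $\Omega=e(0)$ and vacuum state $\omega$. We regard
$K$ as the one particle subspace. The Weyl operators are given by
$$W(x)e(y)=e^{-\|x\|^2/2-\inpr{y}{x}}e(x+y),$$
so that $W(x)W(y)=e^{i\sigma(x,y)}W(x+y)$. The field operator $\Phi(x)$
is defined by $W(rx)=e^{ir\Phi(x)}$, $r\in\R$. In the coherent vector
$W(z)\Omega$, it has the Gaussian distribution with mean $2\sigma(x,z)$
and variance $\|x\|^2$. For a closed real subspace $L\subset K$, let
$\cM(L)=\{W(x);\;x\in L\}''$. We use three classical facts.
\begin{itemize}
\item (Araki \cite{Ara}) The commutant of $\cM(L)$ is $\cM(L')$, where
$L'=\{x\in K;\;\sigma(x,L)=0\}$.
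\item (Shale \cite{Sh}) Let $R$ be a bounded real linear bijection of
$K$ preserving $\sigma$. There is a unitary $U$ with $UW(x)U^*=W(Rx)$
for all $x$ if and only if $R\in\cS(K,K)$.
\item (Arveson \cite[Section 3.4]{Arv}) A Borel function $\mu$ of
modulus one on $(0,\infty)^2$ with
$\mu(r,s)\mu(r+s,t)=\mu(r,s+t)\mu(s,t)$ has the form
$f(s)f(t)/f(s+t)$, for a Borel function $f$ of modulus one.
\end{itemize}

Let $G$ be an infinite dimensional real Hilbert space. A perturbation
pair consists of $C_0$-semigroups $\{S_t\}$ and $\{T_t\}$ on $G$ such
that $T_t^*S_t=1$ and $T_t-S_t$ is Hilbert-Schmidt for all $t$. Put
$K=G^\C$ and $H=\Gamma(K)$, and for $x,y\in G$ set
$$V_t(x+iy)=S_tx+iT_ty,\qquad V_t^\sharp(x+iy)=T_t^*x+iS_t^*y.$$
The generalized CCR flow of the pair is the $E_0$-semigroup on $\B(H)$
with $\alpha_t(W(z))=W(V_tz)$ \cite[Definition 2.4]{IS}. Its product
system is the one constructed from the sum system
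$G_{s,t}=S_s\Ker T_{t-s}^*$. Every product system of a sum system arises
in this way \cite[Propositions 3.3 and 3.6]{IS}.

We have $V_t^\sharp V_t=1$ and $\sigma(V_tz,w)=\sigma(z,V_t^\sharp w)$.
Hence the idempotents $P_t=1-V_tV_t^\sharp$ are strongly continuous in
$t$, and
$$P_sP_t=P_{s\wedge t},\qquad \sigma(P_tz,w)=\sigma(z,P_tw).$$
For an interval $I=(s,t]$ we write
$$P_I=P_t-P_s,\qquad K_I=K_{s,t}=\Ran P_I,\qquad
\cA_I=\cA_{s,t}=\cM(K_I).$$
Then $K_{0,t}=\Ker T_t^*+i\Ker S_t^*$ and $K_{s,t}=V_sK_{0,t-s}$. The
spaces $K_I$ of disjoint intervals are $\sigma$-orthogonal. By Araki's
theorem $\cA_{0,t}=\alpha_t(\B(H))'$, and
$\cA_{s,t}=\alpha_s(\cA_{0,t-s})$.

\begin{lemma}\label{continuity}
Let $D_t=P_t-P_t^*$.
\begin{itemize}
\item[(1)] Each $D_t$ is Hilbert-Schmidt, and $t\mapsto D_t$ is
continuous on $[0,\infty)$ in the Hilbert-Schmidt norm. The same holds
for $T_t-S_t$.
\item[(2)] The map $\Sigma_t(x\oplus y)=x+V_ty$ belongs to
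$\cS(K_{0,t}\oplus K,K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $\Delta_t=T_t-S_t$. Then
$$\Delta_{s+t}=T_s\Delta_t+\Delta_sS_t,\qquad
\Delta_t=S_s^*(\Delta_{s+t}-\Delta_sS_t).$$
The function $\|\Delta_t\|_\HS$ is finite and lower semicontinuous, so
by Baire's theorem it is bounded on some interval. By the second
identity it is bounded near $0$, and by the first it is locally bounded.
Thus $\Delta$ is weakly continuous, and hence locally Bochner
integrable, as a function with values in the Hilbert-Schmidt class.
Integration gives
$$\Delta_t=\int_0^1S_s^*\Delta_{s+t}\,ds
-\Big(\int_0^1S_s^*\Delta_s\,ds\Big)S_t.$$
The first term is continuous in $t$ because translation is continuous in
$L^1$. The second is continuous because $\{S_t^*\}$ is strongly
continuous. On $G$ and on $iG$, the operator $D_t$ acts as
$\pm(S_t\Delta_t^*-\Delta_tS_t^*)$, and (1) follows.

(2) The inverse is $z\mapsto P_tz\oplus V_t^\sharp z$. The operator
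$V_t^*V_t-1=(-S_t^*\Delta_t)\oplus T_t^*\Delta_t$ is Hilbert-Schmidt,
and $(x,V_ty)=-(x,D_tV_ty)$ for $x\in K_{0,t}$.
\end{proof}

An additive cocycle is a family $\xi=\{\xi_t\}_{t>0}$ with
$\xi_t\in K_{0,t}$ and $\xi_{s+t}=\xi_s+V_s\xi_t$. Since
$P_s\xi_t=\xi_{s\wedge t}$, it is automatically continuous. Its real and
imaginary parts are the real and imaginary additive cocycles of
\cite{IS,I2}. We write $\xi_I=\xi_{s,t}=\xi_t-\xi_s$ for $I=(s,t]$, with
$\xi_0=0$. Let $\cV$ be the real vector space of additive cocycles, and
set $\sigma(\xi,\eta)=\sigma(\xi_1,\eta_1)$. The function
$t\mapsto\sigma(\xi_t,\eta_t)$ is additive and continuous, so
\begin{equation}\label{pairing}
\sigma(\xi_I,\eta_J)=|I\cap J|\,\sigma(\xi,\eta).
\end{equation}
The following is \cite[Theorem 3.13, Corollary 3.14, Lemma 3.18]{I2}.

\begin{theorem}[Izumi]\label{divisible}
For each $t>0$, the set $\{\xi_s;\;\xi\in\cV,\ s\leq t\}$ is total in
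the real Hilbert space $K_{0,t}$. The spaces of real and of imaginary
additive cocycles have the same dimension, finite or infinite.
\end{theorem}

In particular $\sigma$ is non-degenerate on $\cV$. The common dimension
is the index of the sum system, and we call it the index of the flow. In
type III it should not be confused with Arveson's index.

When a second flow $\alpha'$ is given, its data are marked with a prime.

\begin{definition}\label{localiso}
A local isomorphism from $\alpha$ to $\alpha'$ is a family of
$*$-isomorphisms $\theta_t:\cA_{0,t}\to\cA'_{0,t}$, $t>0$, such that
\begin{equation}\label{compat}
\theta_{s+t}(X\alpha_s(Y))=\theta_s(X)\alpha'_s(\theta_t(Y)),
\qquad X\in\cA_{0,s},\ Y\in\cA_{0,t}.
\end{equation}
\end{definition}

Left multiplication identifies $\cA_{0,t}$ with $\B(\cE_t)$, and
$X\alpha_s(Y)$ with $X\otimes Y$. Therefore an isomorphism $\{u_t\}$ of
product systems induces the local isomorphism $\theta_t=\Ad u_t$. Note
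that (\ref{compat}) implies $\theta_t(\cA_I)=\cA'_I$ for
$I\subset(0,t]$.

\section{Correlation estimates}\label{estimates}

In this section we fix a generalized CCR flow and a number $\tau>0$. Let
$\cD_k$ be the partition of $(0,\tau]$ into $n=2^k$ intervals
$I_1,\dots,I_n$ of equal length, listed from left to right. Let $\Pi_I$
be the real orthogonal projection onto $K_I$. Constants denoted by $C$
do not depend on $k$.

\begin{lemma}\label{riesz}
For each $\delta>0$ there is $C>0$ such that the following hold for all
$k$.
\begin{itemize}
\item[(1)] If $z_I\in K_I$ for $I\in\cD_k$, then
$$C^{-1}n^{-\delta}\sum_I\|z_I\|^2\leq\Big\|\sum_Iz_I\Big\|^2
\leq Cn^{\delta}\sum_I\|z_I\|^2.$$
\item[(2)] $\sum_{j<l}(l-j)\|\Pi_{I_j}\Pi_{I_l}\|_\HS^2\leq Cn^{1+\delta}$.
\item[(3)] $\|\xi_I\|^2\leq Cn^{\delta-1}\|\xi_\tau\|^2$ for $\xi\in\cV$
and $I\in\cD_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $x\in K_{r,s}$ and $y\in K_{s,t}$, then $P_rx=P_ry=P_sy=0$ and
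$P_sx=x$. Hence
\begin{equation}\label{angle}
(x,y)=-(x,(D_s-D_r)y).
\end{equation}
By Lemma \ref{continuity}, there is $k_0$ with the following property.
If $x$ and $y$ belong to adjacent intervals of $\cD_k$ with $k>k_0$,
then $\|x+y\|^2$ lies between $2^{-\delta}$ and $2^\delta$ times
$\|x\|^2+\|y\|^2$. We merge the intervals in pairs until level $k_0$ is
reached. The remaining levels contribute a constant, because the
finitely many idempotents involved are bounded.

(2) Fix $m<n$ and let $s$ be the right end point of $I_m$. Put
$\Pi_-=\Pi_{(0,s]}$ and $\Pi_+=\Pi_{(s,\tau]}$. The sum map from
$\bigoplus_{j\leq m}K_{I_j}$ to $K$, multiplied by its adjoint, is
$\sum_{j\leq m}\Pi_{I_j}$. So (1), with $\delta/2$ in place of $\delta$,
gives $\sum_{j\leq m}\Pi_{I_j}\leq Cn^{\delta/2}\Pi_-$. Likewise
$\sum_{l>m}\Pi_{I_l}\leq Cn^{\delta/2}\Pi_+$. Equation (\ref{angle})
with $r=0$ shows $\Pi_-\Pi_+=-\Pi_-D_s\Pi_+$. Therefore
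$$\sum_{j\leq m<l}\|\Pi_{I_j}\Pi_{I_l}\|_\HS^2
\leq C^2n^\delta\|\Pi_-\Pi_+\|_\HS^2
\leq C^2n^\delta\sup_{s\leq\tau}\|D_s\|_\HS^2 .$$
Summing over $m$ we get (2).

(3) If $I=(s,t]\in\cD_k$, then $\xi_I=V_s\xi_{\tau/n}$ and
$\xi_{\tau/n}=V_s^\sharp\xi_I$. So the $n$ numbers $\|\xi_I\|$ are
comparable, uniformly in $k$. Now apply (1) to $\xi_\tau=\sum_I\xi_I$.
\end{proof}

The next two lemmas concern an arbitrary Fock space. By a Weyl
polynomial we mean a finite sum
\begin{equation}\label{poly}
A=\sum_pa_pe^{\|x_p\|^2/2}W(x_p),\qquad a_p\in\C,\ x_p\in K.
\end{equation}

\begin{lemma}\label{wick}
Let $A$ be as in (\ref{poly}), and let $\Lambda$ be a positive real
linear Hilbert-Schmidt operator on $K$. Then for $m\geq1$,
$$\sum_{p,q}a_p\overline{a_q}\,(\Lambda x_p,x_q)^m
\leq(m+1)!\,(2\|\Lambda\|_\HS)^m\|A\|^2.$$
If $A=A^*$, then $\sum_{p,q}a_p\overline{a_q}(x_p,x_q)\leq\|A\Omega\|^2$.
\end{lemma}

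\begin{proof}
Put $A^{[m]}=\sum_pa_px_p^{\otimes m}$, regarded as a vector in the
complexification of the $m$-th real tensor power of $K$. The left-hand
side is $\inpr{\Lambda^{\otimes m}A^{[m]}}{A^{[m]}}$, which is monotone
in $\Lambda$. Let $J$ be multiplication by $i$, and let
$\Lambda_1=\Lambda+J^*\Lambda J\geq\Lambda$. This is a positive complex
linear operator, and its Hilbert-Schmidt norm $h$ as such is at most
$2\|\Lambda\|_\HS$.

Define operators between the complex tensor powers by
$$w_{r,s}:K^{\otimes r}\to K^{\otimes s},\qquad
w_{r,s}\zeta=\sum_pa_p\inpr{\zeta}{x_p^{\otimes r}}x_p^{\otimes s}.$$
The definition of the Weyl operators gives
$$e^{-\inpr{u}{v}}\inpr{Ae(u)}{e(v)}
=\sum_pa_pe^{-\inpr{u}{x_p}+\inpr{x_p}{v}}
=\sum_{r,s}\frac{(-1)^r}{r!s!}\inpr{w_{r,s}u^{\otimes r}}{v^{\otimes s}}.$$
Let $A_{r,s}$ be the block of $A$ from the $r$-particle space to the
$s$-particle space. Comparing homogeneous terms, we see that
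$(-1)^rw_{r,s}/(r!s!)$ is the compression to symmetric tensors of
$$\sum_{j\leq r\wedge s}\frac{(-1)^j}{j!\sqrt{(r-j)!(s-j)!}}\;
1^{\otimes j}\otimes A_{r-j,s-j}.$$
Consequently
$$\|w_{r,s}\|\leq\sqrt{r!s!}\sum_j\sqrt{\binom rj\binom sj}\,\|A\|
\leq\sqrt{r!s!}\;2^{(r+s)/2}\|A\|.$$
Since $2(\Lambda_1x,y)=\inpr{\Lambda_1x}{y}+\inpr{\Lambda_1y}{x}$, the
binomial formula yields
\begin{align*}
\sum_{p,q}a_p\overline{a_q}(\Lambda_1x_p,x_q)^m
&=2^{-m}\sum_{r+s=m}\binom mr
\Tr\big(w_{r,s}^*\Lambda_1^{\otimes s}w_{r,s}\Lambda_1^{\otimes r}\big)\\
&\leq2^{-m}\sum_{r+s=m}\binom mr\|w_{r,s}\|^2h^m
\leq(m+1)!\,h^m\|A\|^2.
\end{align*}
For the last statement, the sum in question equals
$\frac12\|\sum_pa_px_p\|^2+\frac12\|\sum_p\overline{a_p}x_p\|^2$. Up to
sign, these two vectors are the one particle components of $A\Omega$ and
$A^*\Omega$.
\end{proof}

The point of the following estimate is that the error is of second order
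in $\lambda$.

\begin{lemma}\label{pair}
Let $L_1,L_2$ be closed real subspaces of $K$ with $\sigma(L_1,L_2)=0$.
Let $\Pi_1,\Pi_2$ be the real orthogonal projections onto them, and set
$\lambda=\|\Pi_1\Pi_2\|_\HS$. Then for all projections $q_j\in\cM(L_j)$,
$$\omega(q_1q_2)\leq2\omega(q_1)\omega(q_2)+33\lambda^2.$$
\end{lemma}

\begin{proof}
We may assume $\lambda\leq1/4$. Let $A$ and $B$ be self-adjoint Weyl
polynomials of norm at most one, with data $a_p$, $x_p\in L_1$ and
$b_q$, $y_q\in L_2$. With $Z=\Pi_2\Pi_1$ we have
$$\omega(AB)=\sum_{p,q}a_pb_qe^{-(x_p,y_q)}
=\sum_{m\geq0}\frac{(-1)^m}{m!}\sum_{p,q}a_pb_q(Zx_p,y_q)^m.$$
The term $m=0$ is $\omega(A)\omega(B)$. By polar decomposition and the
Schwarz inequality, the $m$-th inner sum has modulus at most
$$\inpr{|Z|^{\otimes m}A^{[m]}}{A^{[m]}}^{1/2}
\inpr{|Z^*|^{\otimes m}B^{[m]}}{B^{[m]}}^{1/2}.$$
We apply the second part of Lemma \ref{wick} for $m=1$, and the first
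part for $m\geq2$. Since
$\sum_{m\geq2}(m+1)(2\lambda)^m\leq32\lambda^2$, we obtain
$$|\omega(AB)-\omega(A)\omega(B)|
\leq\lambda\|A\Omega\|\|B\Omega\|+32\lambda^2.$$
By the Kaplansky density theorem this also holds for $A=q_1$ and
$B=q_2$. Finally,
$\lambda\sqrt{\omega(q_1)\omega(q_2)}\leq\omega(q_1)\omega(q_2)+\lambda^2$.
\end{proof}

\begin{lemma}\label{rare}
There is $C>0$ with the following property. If $q_I\in\cA_I$,
$I\in\cD_k$, are projections with $\omega(\bigvee_Iq_I)\leq1/4$, then
$$\Big\|\sum_Iq_I\Omega\Big\|^2\leq Cn^{3/4}.$$
\end{lemma}

\begin{proof}
Put $N=\sum_Iq_I$, $\mu=\omega(N)$ and $R=\lceil n^{1/3}\rceil$. For
$|j-l|\leq R$ we use $\omega(q_{I_j}q_{I_l})\leq\omega(q_{I_j})$, and
for $|j-l|>R$ we use Lemma \ref{pair}. Lemma \ref{riesz},(2) with
$\delta=1/12$ then gives
$$\omega(N^2)\leq(2R+1)\mu+2\mu^2+Cn^{13/12}/R
\leq3\mu^2+C'n^{3/4}.$$
On the other hand
$\mu^2\leq\omega(\bigvee_Iq_I)\,\omega(N^2)\leq\omega(N^2)/4$ by the
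Schwarz inequality. Hence $\omega(N^2)\leq4C'n^{3/4}$.
\end{proof}

\section{Isomorphism criterion}\label{criterion}

We first characterize field operators using only the local algebras. We
keep the notation of Section \ref{estimates}, and set
$\varepsilon_k=2^{-2k/5}$. Sums of commuting self-adjoint operators are
understood in the sense of the joint functional calculus.

\begin{prop}\label{linear}
Let $X_I$, $I\in\bigcup_k\cD_k$, be self-adjoint operators with mutually
commuting spectral projections, and let $X_I$ be affiliated with
$\cA_I$. Assume that $X_I=X_{I'}+X_{I''}$ whenever $I'$ and $I''$ are
the two halves of $I$. Assume also that the projections
$$Q_k=\bigvee_{I\in\cD_k}1_{(\varepsilon_k,\infty)}(|X_I|)$$
converge strongly to $0$. Then $X_{(0,\tau]}=\Phi(h)+a$ for some
$h\in K_{0,\tau}$ and $a\in\R$.
\end{prop}

\begin{proof}
Write $X=X_{(0,\tau]}$. For $I\in\cD_k$ let
$Y_I=X_I1_{[0,\varepsilon_k]}(|X_I|)\in\cA_I$, and put
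$Y_k=\sum_{I\in\cD_k}Y_I$. Then $X(1-Q_k)=(1-Q_k)Y_k$.

We claim that each coherent vector $\psi=W(z)\Omega$ is in the domain of
$X$, and that $Y_k\psi\to X\psi$. For $I\in\cD_k$ with halves $I',I''$,
let $q_I\in\cA_I$ be the supremum of the three projections
$$1_{(\varepsilon_k,\infty)}(|X_I|),\qquad
1_{(\varepsilon_{k+1},\infty)}(|X_{I'}|),\qquad
1_{(\varepsilon_{k+1},\infty)}(|X_{I''}|).$$
By additivity $|Y_I-Y_{I'}-Y_{I''}|\leq3\varepsilon_kq_I$. Also
$\bigvee_Iq_I=Q_k\vee Q_{k+1}$ converges strongly to $0$. Since
$\Ad W(z)$ preserves each $\cA_I$, Lemma \ref{rare} applies to the
projections $W(z)^*q_IW(z)$ for large $k$. All the $Y_I$ and $q_I$
commute, so
$$\|(Y_k-Y_{k+1})\psi\|^2
\leq9\varepsilon_k^2\Big\|\sum_Iq_I\psi\Big\|^2\leq C2^{-k/20}.$$
Thus $Y_k\psi$ converges. Now $(1-Q_k)\psi\to\psi$, and
$X(1-Q_k)\psi=(1-Q_k)Y_k\psi$ converges to $\lim_kY_k\psi$. As $X$ is
closed, the claim follows.

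For a self-adjoint operator $Y$ defined on the coherent vectors, set
$$F_Y(z)=\inpr{YW(z)\Omega}{W(z)\Omega}.$$
The first two derivatives of the curve $r\mapsto W(rz)\Omega$ have norms
$\|z\|$ and $\sqrt3\|z\|^2$. So if $Y$ is bounded, the second derivative
of $r\mapsto F_Y(rz)$ is at most $6\|Y\|\|z\|^2$ in modulus. The first
derivative at $0$ is $2(Y\Omega,z)$. If $Y\in\cA_I$, then
$F_Y(rz)=F_Y(rP_Iz)$, because $W(r(z-P_Iz))$ commutes with $\cA_I$.
Taylor's formula therefore gives
$$|F_{Y_I}(z)-F_{Y_I}(0)-2(Y_I\Omega,z)|\leq3\varepsilon_k\|P_Iz\|^2,
\qquad I\in\cD_k.$$
By Lemma \ref{riesz},(1) with $\delta=1/5$, the sum of the right-hand
sides over $I$ is at most $C2^{-k/5}\|P_\tau z\|^2$. Letting
$k\to\infty$ and using the claim, we get
$$F_X(z)=a+2(X\Omega,z)=a+2\sigma(h,z),$$
where $a=F_X(0)$ and $h$ is $i$ times the one particle component of
$X\Omega$. Since $F_X(z)=F_X(P_\tau z)$, we have $h\in K_{0,\tau}$.

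The operator $Z=X-\Phi(h)-a$ is symmetric on the span of the exponential
vectors, and $\inpr{Ze(z)}{e(z)}=0$ for all $z$. By symmetry,
$\inpr{Ze(u)}{e(v)}$ is holomorphic in $u$ and antiholomorphic in $v$.
On a finite dimensional subspace it is jointly so by Hartogs' theorem,
and it vanishes for $u=v$. Hence it vanishes identically. The span of
the exponential vectors is invariant under $W(rh)$, and so it is a core
for $\Phi(h)$. Thus $X$ is a self-adjoint extension of $\Phi(h)+a$, and
the two operators are equal.
\end{proof}

Now let $\alpha$ and $\alpha'$ be two generalized CCR flows.

\begin{definition}\label{admissible}
A linear bijection $g:\cV\to\cV'$ preserving $\sigma$ is admissible if,
for some $\tau>0$, there is $R_\tau\in\cS(K_{0,\tau},K'_{0,\tau})$ such
that
$$R_\tau\xi_t=(g\xi)_t,\qquad \xi\in\cV,\ 0<t\leq\tau.$$
\end{definition}

The condition then holds for every $\tau$. Indeed, by Theorem
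\ref{divisible} we can pass to smaller $\tau$ by restriction, and by
Lemma \ref{continuity},(2) we can take
$R_{2\tau}=\Sigma'_\tau(R_\tau\oplus R_\tau)\Sigma_\tau^{-1}$ on
$K_{0,2\tau}$. The operators $R_t$ are determined by $g$. They preserve
$\sigma$ by (\ref{pairing}), and they satisfy
\begin{equation}\label{Rcompat}
R_{s+t}(x+V_sy)=R_sx+V'_sR_ty,\qquad x\in K_{0,s},\ y\in K_{0,t}.
\end{equation}

\begin{theorem}\label{main}
Two generalized CCR flows $\alpha$ and $\alpha'$ are cocycle conjugate
if and only if there is an admissible map $g:\cV\to\cV'$. More
precisely, the following hold.
\begin{itemize}
\item[(1)] For every local isomorphism $\theta$ from $\alpha$ to
$\alpha'$, there are a unique admissible $g$ and a unique $\eta\in\cV$
such that
\begin{equation}\label{form}
\theta_t(W(x))=e^{2i\sigma(\eta_t,x)}W(R_tx),\qquad x\in K_{0,t},\ t>0.
\end{equation}
\item[(2)] For every admissible $g$, there is an isomorphism of the
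product systems which induces (\ref{form}) with $\eta=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We identify $G'$ with $G$, so that $K'=K$ and $H'=H$.

(1) Fix $\xi\in\cV$ and $\tau>0$. By (\ref{pairing}), the operators
$\Phi(\xi_I)$ commute and are additive in $I$. Lemma \ref{riesz},(3)
gives $\|\xi_I\|\leq Cn^{-9/20}$ for $I\in\cD_k$, while
$\varepsilon_k=n^{-8/20}$. In a fixed coherent vector, $\Phi(\xi_I)$ is
Gaussian with mean and standard deviation $O(n^{-9/20})$. So for large
$k$, the probability that $|\Phi(\xi_I)|>\varepsilon_k$ for some
$I\in\cD_k$ is at most $2n\exp(-cn^{1/10})$, with $c>0$. As the coherent
vectors are total, the corresponding projections converge strongly to
$0$. This property is preserved by the normal map $\theta_\tau$.
Proposition \ref{linear}, applied to $\alpha'$ and
$X_I=\theta_\tau(\Phi(\xi_I))$, shows that
$\theta_\tau(\Phi(\xi_\tau))=\Phi(h)+a$ with $h\in K'_{0,\tau}$ and
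$a\in\R$.

Fix $t>0$. Let $L$ be the set of $x\in K_{0,t}$ for which there are
$R_tx\in K'_{0,t}$ and $\kappa_t(x)\in\R$, necessarily unique, with
\begin{equation}\label{good}
\theta_t(W(rx))=e^{ir\kappa_t(x)}W(rR_tx),\qquad r\in\R.
\end{equation}
The Weyl relations show that $R_t$ preserves $\sigma$, that $L$ is a
linear space, and that $R_t$ and $\kappa_t$ are linear. We have just
seen that $L$ contains $\xi_\tau$ for all $\xi\in\cV$ and $\tau\leq t$.
So $L$ is dense by Theorem \ref{divisible}. Next we argue as in
\cite[Lemma 4.6]{IS}. If $x_j\to0$ in $L$, the vacuum expectation of
(\ref{good}) shows
$$\exp\big(ir\kappa_t(x_j)-r^2\|R_tx_j\|^2/2\big)\to1,\qquad r\in\R.$$
This forces $R_tx_j\to0$ and $\kappa_t(x_j)\to0$. Hence $R_t$ and
$\kappa_t$ are bounded, and $L=K_{0,t}$. The same argument for
$\theta^{-1}$ shows that $R_t$ is invertible.

Equation (\ref{compat}) implies (\ref{Rcompat}) and
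$\kappa_{s+t}(x+V_sy)=\kappa_s(x)+\kappa_t(y)$. Therefore
$(g\xi)_t=R_t\xi_t$ defines a linear bijection $g:\cV\to\cV'$ preserving
$\sigma$. Moreover $\kappa_t=2\sigma(\eta_t,\cdot)$ for a unique
$\eta_t\in K_{0,t}$, and $\eta$ is an additive cocycle. This proves
(\ref{form}).

It remains to show that $R_t$ is an equivalence operator. Put
\begin{equation}\label{Rtilde}
\tilde R_t=\Sigma'_t(R_t\oplus1)\Sigma_t^{-1}=R_tP_t+V'_tV_t^\sharp.
\end{equation}
This is a bounded bijection of $K$ preserving $\sigma$. The algebra
$\B(H)$ is the tensor product of the type I factors $\cA_{0,t}$ and
$\alpha_t(\B(H))$, and similarly for $\alpha'$. Hence
$$X\alpha_t(Y)\mapsto\theta_t\big(W(\eta_t)^*XW(\eta_t)\big)\,\alpha'_t(Y),
\qquad X\in\cA_{0,t},\ Y\in\B(H),$$
extends to an automorphism of $\B(H)$. It sends $W(z)$ to
$W(\tilde R_tz)$. By Shale's theorem $\tilde R_t\in\cS(K,K)$, and by
Lemma \ref{continuity},(2) we get $R_t\in\cS(K_{0,t},K'_{0,t})$.

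(2) Define $\tilde R_t$ by (\ref{Rtilde}). It is an equivalence operator
preserving $\sigma$, and it is strongly continuous in $t$. By Shale's
theorem there are unitaries $U_t$ with $U_tW(z)U_t^*=W(\tilde R_tz)$. We
can choose them measurably, as follows. The map $t\mapsto U_tXU_t^*$ is
continuous for Weyl polynomials $X$, and hence Borel for every $X$. In
particular the projection onto $\C U_t\Omega$ is Borel in $t$, and we
choose the phases so that $U_t\Omega$ is Borel. Then
$U_tW(z)\Omega=W(\tilde R_tz)U_t\Omega$ is Borel for all $z$.

Since $\tilde R_tV_t=V'_t$, we have $\Ad U_t\circ\alpha_t=\alpha'_t$.
The unitary $U_s\alpha_s(U_t)$ implements the map
$$\tilde R_s(P_s+V_s\tilde R_tV_s^\sharp)
=R_sP_s+V'_sR_tP_tV_s^\sharp+V'_{s+t}V_{s+t}^\sharp,$$
which equals $\tilde R_{s+t}$ by (\ref{Rcompat}). So
$U_s\alpha_s(U_t)=\mu(s,t)U_{s+t}$ for a Borel multiplier $\mu$. By
Arveson's theorem quoted in Section \ref{pre}, we may change the phases
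so that $\mu=1$. Then $\cE_t\ni v\mapsto U_tv\in\cE'_t$ is the required
isomorphism.
\end{proof}

Let $\mathrm{Sp}(\alpha)$ be the group of admissible maps from $\cV$ to
itself. The gauge cocycles $\{e^{iat}W(\eta_t)\}$, with $a\in\R$ and
$\eta\in\cV$, form a group $\mathrm{Heis}(\cV)$. By (\ref{pairing}) it
is the Heisenberg group of $(\cV,\sigma)$.

\begin{cor}\label{gauge}
The index of a generalized CCR flow is a cocycle conjugacy invariant.
The gauge group fits into an exact sequence
$$1\to\mathrm{Heis}(\cV)\to G(\alpha)\to\mathrm{Sp}(\alpha)\to1.$$
\end{cor}

\begin{proof}
The first statement holds because $\dim\cV$ is twice the index. To a
gauge cocycle $U$ we assign the map $g$ of the local isomorphism
$\Ad U_t$. This is a homomorphism, and it is onto by Theorem
\ref{main},(2). If $g=1$, then $\Ad U_t=\Ad W(\eta_t)$ on the factor
$\cA_{0,t}$. So $U_tW(\eta_t)^*$ is a continuous scalar cocycle, that
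is, it equals $e^{iat}$.
\end{proof}

\begin{cor}\label{prime}
Let $\cE$ be the product system of a generalized CCR flow of index one.
If $\cE$ is isomorphic to a tensor product $\cF\otimes\cF'$ of product
systems, then $\cF$ or $\cF'$ has one-dimensional fibers.
\end{cor}

\begin{proof}
Let $\cN_t$ and $\tilde\cN_t$ be the commuting subfactors of $\cA_{0,t}$
corresponding to $\B(\cF_t)$ and $\B(\cF'_t)$. They increase with $t$.
The flow $\alpha\otimes\alpha$ is the generalized CCR flow of the pair
$(S_t\oplus S_t,T_t\oplus T_t)$. The flip of the two copies of $\cF$ in
$\cE\otimes\cE$ induces a local automorphism $\gamma$ of it, with
$$\gamma_t(X\tilde X\otimes Y\tilde Y)=Y\tilde X\otimes X\tilde Y,
\qquad X,Y\in\cN_t,\ \tilde X,\tilde Y\in\tilde\cN_t.$$
By Theorem \ref{main} there are linear maps $\xi\mapsto\xi'$ and
$\xi\mapsto\xi''$ of $\cV$ such that $\gamma_t(W(\xi_t)\otimes1)$ is a
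scalar multiple of $W(\xi'_t)\otimes W(\xi''_t)$. This operator lies in
$\tilde\cN_t\otimes\cN_t$. Hence $W(\xi'_t)\in\tilde\cN_t$ and
$W(\xi''_t)\in\cN_t$. Applying $\gamma_t$ again, we find that $W(\xi_t)$
is a multiple of $W(\xi''_t)W(\xi'_t)$. So $\xi=\xi'+\xi''$.

Thus $\cV$ is the sum of the ranges of the two maps, and these ranges
are $\sigma$-orthogonal. Since $\cV$ is a two-dimensional symplectic
space, one of the ranges is zero. Say $\xi'=0$ for all $\xi$. Then
$\cN_t$ contains $W(\xi_s)$ for all $\xi\in\cV$ and $s\leq t$. By
Theorem \ref{divisible} we have $\cN_t=\cA_{0,t}$, and so
$\dim\cF'_t=1$.
\end{proof}

\begin{remark}
There are flows of index one and type III (\cite[Theorem 7.5]{IS}, or
Corollary \ref{gaugeone} below). So there are type III product systems
that do not factor at all, in particular not as a type III system times
a spatial one. This existence question is raised at the end of
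\cite{Sk}. We do not address the stronger question there about
factorization of subsystems.
\end{remark}

\section{Reduction to the shift semigroup}\label{reduction}

The semigroup $\{S_t\}$ of a perturbation pair need not consist of
isometries. In this section we show that it can be replaced by a shift,
by averaging the inner product over time.

\begin{prop}\label{shift}
A generalized CCR flow of non-zero index is cocycle conjugate to one for
which $\{S_t\}$ is the shift semigroup of $L^2((0,\infty),G_0)$, where
$G_0$ is a real Hilbert space whose dimension is the index.
\end{prop}

\begin{proof}
Put $p_t=1-S_tT_t^*$ for $t\geq0$ and $p_t=0$ for $t\leq0$. The range of
$p_t$ is $G_{0,t}$. Let $G^0=\bigcup_tG_{0,t}$. Put $Z_s=T_s^*$ for
$s\geq0$ and $Z_s=S_{-s}$ for $s\leq0$. The relation $T_t^*S_t=1$ gives
$$Z_sS_t=Z_{s-t},\qquad Z_sp_t=p_{t-s}Z_s,\qquad s\in\R,\ t\geq0.$$
For $x\in G^0$ define $\hat x(s)=p_1Z_sx$. If $x\in G_{0,t}$, this is a
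continuous $G$-valued function supported in $[-1,t]$. Moreover
\begin{equation}\label{hat}
\widehat{S_tx}(s)=\hat x(s-t),\qquad
\widehat{p_tx}(s)=p_{(t-s)\wedge1}\,\hat x(s).
\end{equation}

We claim that $x\mapsto\hat x$ is an equivalence operator from $G_{0,t}$
onto its image in $L^2(\R,G)$. Write $\equiv$ for equality up to an
operator whose Hilbert-Schmidt norm is bounded for $s\in[-1,t]$. We have
$p_1^*p_1\equiv p_1$ and, by Lemma \ref{continuity},
$T_{|s|}\equiv S_{|s|}$. Therefore
$$Z_s^*p_1^*p_1Z_s\equiv
\begin{cases}S_sp_1T_s^*&(s\geq0)\\ T_{-s}^*p_1S_{-s}&(s<0)\end{cases}
\quad=p_{s+1}-p_s.$$
The integral of $p_{s+1}-p_s$ over $[-1,t]$ is $\int_t^{t+1}p_s\,ds$,
which is the identity on $G_{0,t}$. Hence the quadratic form
$\|\hat x\|^2-\|x\|^2$ on $G_{0,t}$ is given by a Hilbert-Schmidt
operator. If $\hat x=0$, then $(p_{j+1}-p_j)x=S_j\hat x(j)=0$ for all
integers $j\geq0$, and so $x=0$. The claim follows from the Fredholm
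alternative.

Let $\tilde G$ be the closure of $\{\hat x;\;x\in G^0\}$, and let
$\tilde G_{0,t}$ be the image of $G_{0,t}$. By (\ref{hat}), the right
translations restrict to a $C_0$-semigroup of isometries
$\{\tilde S_t\}$ of $\tilde G$. It has no unitary part, since all
elements of $\tilde G$ are supported in $[-1,\infty)$. Also by
(\ref{hat}), the $p_t$ induce uniformly bounded idempotents $\tilde p_t$
on $\tilde G$. The range of $\tilde p_t$ is $\tilde G_{0,t}$, and its
kernel is $\tilde S_t\tilde G$. Define $\tilde T_t$ by
$\tilde T_t^*=\tilde S_t^*(1-\tilde p_t)$. Then
$\tilde T_t^*\hat x=\widehat{T_t^*x}$ for $x\in G^0$. Hence
$\{\tilde T_t^*\}$, and with it $\{\tilde T_t\}$, is a $C_0$-semigroup.
It satisfies $\tilde T_t^*\tilde S_t=1$ and
$\Ker\tilde T_t^*=\tilde G_{0,t}$.

To see that $\tilde S_t^*-\tilde T_t^*=\tilde S_t^*\tilde p_t$ is
Hilbert-Schmidt, take $x\in G_{0,t}$ and $f\in\tilde G$. The function
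$\tilde S_t(1-\tilde p_1)f$ lies in $\tilde S_{t+1}\tilde G$, so it is
supported in $[t,\infty)$. Thus
$\inpr{\hat x}{\tilde S_tf}=\inpr{\hat x}{\tilde S_t\tilde p_1f}$, and
it suffices to consider $f=\hat y$ with $y\in G_{0,1}$. By the claim,
the bilinear form $\inpr{\hat x}{\widehat{S_ty}}$ differs by a
Hilbert-Schmidt form from $\inpr{x}{S_ty}=\inpr{(S_t-T_t)^*x}{y}$, which
is itself Hilbert-Schmidt.

So $(\{\tilde S_t\},\{\tilde T_t\})$ is a perturbation pair, and
$x\mapsto\hat x$ is an isomorphism of the two sum systems. Hence the two
flows are cocycle conjugate \cite[Section 2 and Proposition 3.6]{IS}. By
the Wold decomposition, $\{\tilde S_t\}$ is the shift of some space
$L^2((0,\infty),G_0)$. Let $A$ and $B$ be the generators of
$\{\tilde S_t\}$ and $\{\tilde T_t\}$, so that $B\subset-A^*$. The index
equals the codimension of $D(B)$ in $D(A^*)$ \cite[Lemma 3.18]{I2}. For
large real $z$ the operator $z-B$ is bijective. So this codimension is
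$\dim\Ker(z+A^*)=\dim G_0$.
\end{proof}

\section{Flows of index one}\label{one}

From now on all functions on $(0,\infty)$ are real valued,
$G=L^2(0,\infty)$, and $\{S_t\}$ is the shift. We write $\Lt f$ for the
Laplace transform. We recall some facts from \cite{I1} and
\cite[Sections 2 and 5]{IS}.

The perturbations $\{T_t\}$ of the shift are parametrized, up to a
scalar factor, by a class $\HDR$ of holomorphic functions $M$ on the
right half-plane with $\overline{M(z)}=M(\overline z)$. Let $\alpha^M$
be the corresponding flow. The case $M=1$ is the CCR flow of index one.
For each $M$ there are $a>0$ and a kernel $k$, with
$e^{-ax}k(x,y)\in L^2((0,\infty)^2)$, such that $M$ has no zeros in
$\RE z>a$ and
\begin{equation}\label{kernel}
\int_0^\infty\!\!\int_0^\infty k(x,y)e^{-xz-yw}\,dxdy
=\frac{M(z)-M(w)}{M(z)(z-w)},\qquad \RE z>a,\ \RE w>0.
\end{equation}
There are functions $c=c^M$ and $d=d^M$, square integrable after
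multiplication by $e^{-ax}$ for large $a$, such that
$$\Lt c(z)=\frac{M(z)}{z},\qquad \Lt d(z)=\frac1{zM(z)}.$$
In particular $c*d(x)=x$. The space $\cV$ has the basis $\{c_t\}$,
$\{id_t\}$, where
$$c_t=c-S_tc,\qquad d_t(x)=1_{(0,t]}(x)\,d(t-x),$$
and $\inpr{c_I}{d_J}=|I\cap J|$. We use this basis to identify $\cV$
with $\R^2$. The maps preserving $\sigma$ are then the elements of
$SL_2(\R)$.

We introduce the function
$$\ell_M(x)=\frac1x\int_0^xk(s,x-s)\,ds.$$
The Schwarz inequality, and (\ref{kernel}) with $w=z$, give
\begin{equation}\label{ell}
\int_0^\infty\ell_M(x)^2e^{-2ax}x\,dx<\infty,\qquad
\frac{M'(z)}{M(z)}=\Lt{x\ell_M}(z)\quad(\RE z>a).
\end{equation}

Let $\cR=\R\delta_0+L^1(0,1)$ be the convolution algebra on $(0,1)$,
with unit $\delta_0$. Elements of $L^1(0,1)$ are quasi-nilpotent, the
subspace $L^2(0,1)$ is an ideal, and multiplication by $x$ is a
derivation. The function $x$ is not a zero divisor. Since $c*d=x$,
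neither are $c$ and $d$. For $u,v\in\cR$ we write $u\approx v$ if
\begin{equation}\label{approx}
v=\beta(\delta_0+b)*u\quad\mbox{for some }\beta\in\R\setminus\{0\}
\mbox{ and }b\in L^2(0,1).
\end{equation}

\begin{lemma}\label{log}
Set $\ell(c^M)=\ell_M$ and $\ell(d^M)=-\ell_M$. Let $u$ be $c^{M_1}$ or
$d^{M_1}$, and let $v$ be $c^{M_2}$ or $d^{M_2}$. Then $u\approx v$ if
and only if $\ell(u)-\ell(v)\in L^2(0,1)$.
\end{lemma}

\begin{proof}
Put $h=\ell(u)-\ell(v)$. By (\ref{ell}), the logarithmic derivative of
$z\Lt u(z)$ is $\Lt{x\ell(u)}$, and similarly for $v$. Suppose
$h\in L^2(0,1)$. Then $e^{-ax}h\in L^1\cap L^2(0,\infty)$ for large $a$,
and $\Lt v=\beta e^{\Lt h}\Lt u$ with a real $\beta\neq0$. So
(\ref{approx}) holds with $b=\sum_{j\geq1}h^{*j}/j!$.

Conversely assume (\ref{approx}). Differentiating the Laplace transform,
we get $xu=(1-x\ell(u))*u$, and the same for $v$. Here $1$ denotes the
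constant function. Multiplying (\ref{approx}) by $x$, we obtain
$$(1-x\ell(v))*v=\beta(xb)*u+(1-x\ell(u))*v.$$
Cancelling $u$, we find $(xh)*(\delta_0+b)=xb$. The inverse of
$\delta_0+b$ is $\delta_0+b'$ with $b'\in L^2(0,1)$, so
$xh=xb+(xb)*b'$. The last term is bounded pointwise by
$x\|b\|_2\|b'\|_2$. Hence $h\in L^2(0,1)$.
\end{proof}

Next we choose coordinates in which an admissible map becomes a
convolution. Let $m=m^M$ be the diagonal matrix valued function
$\mathrm{diag}(c^M,d^M)$. We also write $S_s$ for the truncated shift on
$L^2((0,\tau),\R^2)$.

\begin{lemma}\label{coordinates}
For each $\tau>0$ there is $\Xi\in\cS(K_{0,\tau},L^2((0,\tau),\R^2))$
such that $\Xi\xi_{s,\tau}=S_s(m\xi)$ for all $\xi\in\cV=\R^2$ and
$0\leq s<\tau$.
\end{lemma}

\begin{proof}
We have $K_{0,\tau}=G_{0,\tau}\oplus iL^2(0,\tau)$. Let
$r:G_{0,\tau}\to L^2(0,\tau)$ be the restriction of functions. Its
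inverse is $f\mapsto f-S_\tau T_\tau^*f=f-S_\tau(T_\tau-S_\tau)^*f$. So
$r$ is an equivalence operator, and $rc_{s,\tau}=S_sc$.

Since the shift is isometric, $\|c_t-c_s\|$ depends only on $|t-s|$. The
curves $c_t$ and $c_\tau-c_{\tau-t}$, $0\leq t\leq\tau$, therefore have
the same inner products. Both are total in $G_{0,\tau}$. Hence there is
an orthogonal operator $O$ of $G_{0,\tau}$ with $Oc_I=c_{\check I}$,
where $\check I$ is the reflection of $I$ in the midpoint of $(0,\tau)$.
Put $O_1=rOr^{-1}$. From $\inpr{rc_I}{d_J}=|I\cap J|$ we get
$O_1^*d_J=d_{\check J}$, and in particular $O_1^*d_{s,\tau}=d_{\tau-s}$.
If $(\Theta f)(x)=f(\tau-x)$, then $\Theta d_{\tau-s}=S_sd$. So we can
take $\Xi=r\oplus\Theta O_1^*$.
\end{proof}

\begin{lemma}\label{volterra}
Let $M_1,M_2\in\HDR$ and $m_j=m^{M_j}$. A matrix $g\in SL_2(\R)$ is
admissible from $\alpha^{M_1}$ to $\alpha^{M_2}$ if and only if there
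are an orthogonal matrix $B_0$ and a square integrable $2\times2$ matrix
valued function $b$ on $(0,1)$ such that
\begin{equation}\label{matrix}
m_2g=B_0m_1+b*m_1\quad\mbox{on }(0,1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{coordinates}, admissibility means that for some, or
equivalently every, $\tau$ there is an equivalence operator $B$ of
$L^2((0,\tau),\R^2)$ with
$$BS_s(m_1\xi)=S_s(m_2g\xi),\qquad \xi\in\R^2,\ 0\leq s<\tau.$$
If (\ref{matrix}) holds, take $\tau=1$ and $Bf=B_0f+b*f$. Convolution by
$B_0^{-1}b$ is Hilbert-Schmidt and quasi-nilpotent, so $B$ is an
equivalence operator.

Conversely, let $B$ be given for $\tau=2$. The vectors $S_s(m_1\xi)$ are
total, so $B$ and $B^{-1}$ commute with every $S_s$. Let $\chi_s$ be the
projection onto the functions supported in $(0,s)$. Since
$\Ran S_s=\Ran(1-\chi_s)$, we have
$$\chi_sB(1-\chi_s)=0,\qquad (1-\chi_s)(B^*)^{-1}\chi_s=0.$$
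The operator $B-(B^*)^{-1}$ is Hilbert-Schmidt. Let $B_-$ be the
Hilbert-Schmidt operator obtained by restricting its integral kernel to
$\{x>y\}$. The two relations show that $B-B_-$ commutes with every
$\chi_s$. So it is multiplication by a matrix valued function $B_0(x)$.

A compact multiplication operator is zero. Hence $B_0(\cdot)$ and $B_-$
separately commute with the shifts. It follows that $B_0$ is constant,
and that $B_-$ has a kernel of the form $b(x-y)$, with
$\int_0^2(2-x)\|b(x)\|^2dx<\infty$. Finally $B_0^*B_0-1$ is a compact
multiplication operator, so $B_0$ is orthogonal. Now
$B(m_1\xi)=m_2g\xi$ gives (\ref{matrix}).
\end{proof}

Write $c_j=c^{M_j}$ and $d_j=d^{M_j}$ for the rest of this section, and
let $B_0=(\beta_{ij})$. The entries of (\ref{matrix}) are
\begin{equation}\label{entries}
\begin{aligned}
g_{11}c_2&=(\beta_{11}\delta_0+b_{11})*c_1,&\quad
g_{12}c_2&=(\beta_{12}\delta_0+b_{12})*d_1,\\
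g_{21}d_2&=(\beta_{21}\delta_0+b_{21})*c_1,&\quad
g_{22}d_2&=(\beta_{22}\delta_0+b_{22})*d_1.
\end{aligned}
\end{equation}

We also recall the off white noises of \cite{T1,T2}, in the form given
in \cite[Remark 6.3]{IS}. Let $\rho$ be a real even function on $\R$
with
\begin{equation}\label{douglas}
\int_{\R}\int_{\R}\frac{|\rho(\lambda_1)-\rho(\lambda_2)|^2}
{|\lambda_1-\lambda_2|^2}\,d\lambda_1d\lambda_2<\infty.
\end{equation}
Then the outer function $M$ with $|M(i\lambda)|^2=e^{\rho(\lambda)}$ and
$M(1)>0$ belongs to $\HDR$. The product system of $\alpha^M$ is that of
the off white noise with spectral density $e^\rho$. By Douglas' formula,
(\ref{douglas}) says that $\log M$ has finite Dirichlet integral. By the
Paley-Wiener theorem for the Bergman space, a holomorphic function $F$
on the right half-plane has finite Dirichlet integral if and only if
$F'=\Lt{x\ell}$ with $\int_0^\infty|\ell(x)|^2x\,dx<\infty$. In
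particular
\begin{equation}\label{global}
\ell_M\in L^2((0,\infty),xdx)\quad\mbox{for an off white noise.}
\end{equation}

\begin{theorem}\label{indexone}
\begin{itemize}
\item[(1)] Every generalized CCR flow of index one is cocycle conjugate
to $\alpha^M$ for some $M\in\HDR$.
\item[(2)] The flows $\alpha^{M_1}$ and $\alpha^{M_2}$ are cocycle
conjugate if and only if $\ell_{M_1}-\ell_{M_2}\in L^2(0,1)$ or
$\ell_{M_1}+\ell_{M_2}\in L^2(0,1)$.
\item[(3)] Every real $\ell\in L^2((0,1),xdx)$ is the restriction of
$\ell_M$ for some $M$ coming from an off white noise.
\end{itemize}
In consequence, the cocycle conjugacy classes of generalized CCR flows
of index one are in bijection with
$$\big(L^2((0,1),xdx)_\R\big/L^2(0,1)_\R\big)\big/\{\pm1\}.$$
\end{theorem}

\begin{proof}
(1) is Proposition \ref{shift}.

(2) Suppose that the flows are cocycle conjugate. By Theorem \ref{main}
and Lemma \ref{volterra}, the system (\ref{entries}) has a solution. One
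of $\beta_{11}$ and $\beta_{12}$ is non-zero. If $\beta_{11}\neq0$, then
$\beta_{11}\delta_0+b_{11}$ is invertible, so $g_{11}\neq0$ and
$c_1\approx c_2$. If $\beta_{12}\neq0$, then $d_1\approx c_2$ in the
same way. Lemma \ref{log} gives the stated condition.

Conversely, suppose $\ell_{M_1}-\ell_{M_2}\in L^2(0,1)$. By Lemma
\ref{log} we have $c_2=\beta(\delta_0+b)*c_1$. Convolving with $d_1*d_2$
and cancelling $x$, we get $\beta d_2=(\delta_0+b)^{-1}*d_1$. So
(\ref{entries}) holds with $g=\mathrm{diag}(\beta^{-1},\beta)$ and
$B_0=1$. If instead $\ell_{M_1}+\ell_{M_2}\in L^2(0,1)$, then
$c_2=\beta(\delta_0+b)*d_1$ and $\beta d_2=(\delta_0+b)^{-1}*c_1$. So
(\ref{entries}) holds with
$$g=\begin{pmatrix}0&\beta^{-1}\\-\beta&0\end{pmatrix},\qquad
B_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
In both cases the flows are cocycle conjugate by Theorem \ref{main}.

(3) Extend $\ell$ by zero and put
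$F(z)=\int_0^1(1-e^{-xz})\ell(x)\,dx$. Then $F'=\Lt{x\ell}$, so $F$ has
finite Dirichlet integral. Hence $M=e^F$ is outer, and the even function
$\rho(\lambda)=2\,\RE F(i\lambda)$ satisfies (\ref{douglas}). By
(\ref{ell}) we have $\ell_M=\ell$.
\end{proof}

\begin{cor}\label{gaugeone}
The flow $\alpha^M$ is of type I if $\ell_M\in L^2(0,1)$, and of type
III otherwise. In the type III case,
$$G(\alpha^M)\cong\mathrm{Heis}(\R^2)\rtimes\Z/2\Z,$$
where the generator of $\Z/2\Z$ acts by $\eta\mapsto-\eta$.
\end{cor}

\begin{proof}
By Corollary \ref{gauge}, the only CCR flow to which $\alpha^M$ can be
cocycle conjugate is $\alpha^1$. So the first statement follows from
Theorem \ref{indexone} and the fact that generalized CCR flows are never
of type II \cite{BS,I2}.

Assume $\ell_M\notin L^2(0,1)$. Let $g\in\mathrm{Sp}(\alpha^M)$, and
consider (\ref{entries}) with $M_1=M_2=M$. By Lemma \ref{log} we have
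$c\not\approx d$, so $\beta_{12}=0$. Thus $B_0$ is diagonal with entries
$\pm1$. Cancelling $c$ and $d$, we get $g_{11}=\beta_{11}$ and
$g_{22}=\beta_{22}$. Suppose $g_{12}\neq0$. Since
$\|b_{12}\|_{L^1(0,t)}\leq C\sqrt t$, we have
$\|c\|_{L^2(0,t)}\leq C\sqrt t\,\|d\|_{L^2(0,t)}$. For $t=2^{-k}$, Lemma
\ref{riesz},(3) with $\delta=1/4$ now gives
$$t=c*d(t)\leq C\sqrt t\,\|d_t\|^2\leq C't^{5/4},$$
which is false for large $k$. So $g_{12}=0$, and in the same way
$g_{21}=0$. As $\det g=1$, we conclude that
$\mathrm{Sp}(\alpha^M)=\{\pm1\}$.

Let $U$ be a gauge cocycle with $g=-1$ and $\eta=0$. Then
$U_t^2=e^{iat}$ for some $a$. The cocycle $e^{-iat/2}U_t$ has order two,
and it splits the sequence in Corollary \ref{gauge}.
\end{proof}

\begin{remark}
An isomorphism of the sum systems of $M_1$ and $M_2$ sends
$\{c^{M_1}_t\}$ to a multiple of $\{c^{M_2}_t\}$. Via the restriction
maps $r$, it gives an equivalence operator of $L^2(0,2)$ commuting with
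the shifts. The proof of Lemma \ref{volterra} then shows
$c^{M_1}\approx c^{M_2}$. So if
$\ell_{M_2}=-\ell_{M_1}\notin L^2(0,1)$, the two sum systems are not
isomorphic, although their product systems are.
\end{remark}

\section{Examples}

We first state the classification of Tsirelson's examples in terms of
spectral densities.

\begin{theorem}\label{offwhite}
Let $\rho_1$ and $\rho_2$ be real even functions satisfying
(\ref{douglas}). The product systems of the off white noises with
spectral densities $e^{\rho_1}$ and $e^{\rho_2}$ are isomorphic if and
only if $\rho_1-\rho_2$ or $\rho_1+\rho_2$ belongs to $\R+L^2(\R)$.
\end{theorem}

\begin{proof}
Let $M_1,M_2$ be the outer functions. Fix a sign, and put
$$\ell=\ell_{M_1}\pm\ell_{M_2},\qquad F=\log M_1\pm\log M_2,\qquad
\rho=\rho_1\pm\rho_2.$$
By (\ref{global}), we have $\ell\in L^2(0,1)$ if and only if
$\ell\in L^2(0,\infty)$. Since $F'=\Lt{x\ell}$, the Paley-Wiener theorem
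shows that this holds if and only if $F$ is a constant plus an element
of the Hardy space $H^2$ of the half-plane. As $\RE F$ is the Poisson
integral of $\rho/2$, the last condition is equivalent to
$\rho\in\R+L^2(\R)$. Now apply Theorem \ref{indexone}.
\end{proof}

In particular, a spectral density and its reciprocal always give
isomorphic product systems. The next corollary is the statement asked
for in \cite[Problem 6.5]{IS}.

\begin{cor}
Consider strictly positive smooth even spectral densities which, for
large $|\lambda|$, are equal to $\log^\beta|\lambda|$ with $\beta>0$, or
to $\exp(a\log^\beta|\lambda|)$ with $a>0$ and $0<\beta<1/2$. Different
members of this list give non-isomorphic product systems.
\end{cor}

\begin{proof}
These are densities of off white noises \cite{T2}. For two different
members, both $|\rho_1-\rho_2|$ and $\rho_1+\rho_2$ tend to infinity as
$|\lambda|\to\infty$.
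\end{proof}

Finally we treat the family of \cite[Sections 7 and 8]{IS}. For a real
function
$\varphi\in L^1_{\mathrm{loc}}[0,\infty)\cap L^2((0,\infty),x\wedge1\,dx)$,
the function $M=1-\Lt\varphi$ belongs to $\HDR$. Its flow is denoted by
$\alpha^\varphi$.

\begin{theorem}\label{phi}
The flows $\alpha^{\varphi_1}$ and $\alpha^{\varphi_2}$ are cocycle
conjugate if and only if
$$\varphi_1-\varphi_2\in L^2(0,1)\quad\mbox{or}\quad
\varphi_1+\varphi_2-\varphi_1*\varphi_2\in L^2(0,1).$$
\end{theorem}

\begin{proof}
In $\cR$ we have $c^{M_j}=(\delta_0-\varphi_j)*1$ and
$d^{M_j}=(\delta_0-\varphi_j)^{-1}*1$. Cancelling the constant function
$1$, we see that $c^{M_1}\approx c^{M_2}$ if and only if
$\varphi_1-\varphi_2$ lies in the ideal $L^2(0,1)$. Similarly
$d^{M_1}\approx c^{M_2}$ if and only if
$(\delta_0-\varphi_1)*(\delta_0-\varphi_2)\in\delta_0+L^2(0,1)$. The
statement follows from Lemma \ref{log} and Theorem \ref{indexone}.
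\end{proof}

\begin{remark}
Let $\varphi_{a,\beta}(x)=ax^{\beta-1}e^{-x}$, with $a>0$ and
$0<\beta\leq1/2$. For two such functions we have
$\varphi_1*\varphi_2=o(\varphi_1+\varphi_2)$ at $0$. So Theorem
\ref{phi} shows that the flows $\alpha^{\varphi_{a,\beta}}$ are mutually
non-cocycle conjugate. In \cite{IS} the case $a=1$ was obtained from the
types of the local algebras of bounded open sets. By
\cite[Theorem 8.5]{IS} those types do not depend on $a$, and by
\cite[Remark 7.6]{IS} Tsirelson's invariants do not distinguish any of
these flows. Thus the two earlier invariants together are not complete.
\end{remark}

\end{document}
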